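\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sym}{\mathrm{sym}^2}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\begin{document}

\title[The Petersson--Rademacher series]{Sums of Kloosterman sums\\ and the length of the Petersson--Rademacher series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for almost all $n$, how many terms of the Petersson--Rademacher series must be taken before its partial sums stay within $1/2$ of the $n$th coefficient of the $j$-function. The number is asymptotic to $8\pi\sqrt n/\log n$, and there is a similar formula for every weakly holomorphic modular form of non-positive weight and level one. The main step is to show that the Linnik--Selberg conjecture on sums of Kloosterman sums is sharp in the critical range for almost all $n$.
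\end{abstract}
\maketitle

\section{Introduction}

A \textit{weakly holomorphic modular form} of even weight $k$ for $SL_2(\Z)$ is a holomorphic function on the upper half plane which transforms with weight $k$ and has at most a pole at the cusp. Let $k\leq 0$, put $\nu=1-k$, and let
$$f(z)=\sum_{n\geq -m}a(n)e(nz),\qquad m\geq 1,\quad a(-m)\neq 0,$$
be such a form, where $e(z)=\exp(2\pi iz)$. By the work of Petersson \cite{Pe}, Rademacher \cite{Ra} and Rademacher and Zuckerman \cite{RZ}, we have $a(n)=\sum_{c\geq1}r_c(n)$ for $n\geq 1$, where
\begin{equation}\label{series}
r_c(n)=2\pi i^k\sum_{\mu=1}^m a(-\mu)\Big(\frac{\mu}{n}\Big)^{\nu/2}\frac{S(-\mu,n;c)}{c}\,I_\nu\Big(\frac{4\pi\sqrt{\mu n}}{c}\Big).
\end{equation}
Here $I_\nu$ is the modified Bessel function and $S(h,n;c)=\sum_{v(c)^*}e((h\bar v+nv)/c)$ is the Kloosterman sum. Let $N_f(n)$ be the least integer $N\geq0$ such that
$$\Big|a(n)-\sum_{c\leq N'}r_c(n)\Big|<\frac12\qquad\text{for all } N'\geq N.$$
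If $a(n)$ is an integer, this is the point from which on every partial sum rounds to the correct value.

The question of how many terms such a series requires goes back to the formula of Hardy and Ramanujan for the partition function; see \cite{Le,AA,AW} for the remainder in that case. For the $j$-function, Rademacher already remarked on the slow convergence, and the truncation of the series is studied in \cite{BK,BP,Jo}. Weil's bound gives $N_j(n)\leq(16\pi+o(1))\sqrt n/\log n$. It also shows that the individual terms are already $o(1)$ beyond $(16\pi/3+\ve)\sqrt n/\log n$. Between these two points everything depends on how much the terms cancel. We settle the question for almost all $n$.

\begin{thm}\label{main}
As $n\to\infty$ through a set of integers of density one,
$$N_f(n)\sim\frac{8\pi}{1-k}\cdot\frac{\sqrt{mn}}{\log n}.$$
The same holds along a set of primes of relative density one. In particular, $N_j(n)\sim 8\pi\sqrt n/\log n$ for almost all $n$.
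\end{thm}

The cancellation in question is the subject of the conjecture of Linnik and Selberg. In the form given by Sarnak and Tsimerman \cite{ST}, it predicts that $\sum_{c\leq x}S(h,n;c)/c\ll(|hn|x)^\ve$. The bounds in \cite{Ku,ST} are far from this in the critical range $x\asymp\sqrt{|hn|}$, but on average over $n$ the conjecture follows there from the large sieve (compare \cite{DI}). The upper bound in Theorem \ref{main} is a routine consequence. For the lower bound we have to exclude any \textit{further} cancellation. Put
$$M_h(n;\alpha,\eta)=\max_{x\leq(1+\eta)\alpha\sqrt n}\Big|\sum_{\alpha\sqrt n<c\leq x}\frac{S(h,n;c)}{c}\Big|.$$

\begin{thm}\label{kloos}
Fix an integer $h\neq0$ and real numbers $0<\eta\leq1$, $A\geq1$ and $\kappa>0$. Uniformly for $(\log X)^{-A}\leq\alpha\leq X^A$, the inequality
$$M_h(n;\alpha,\eta)\geq X^{-\kappa}$$
holds for all but $o(X)$ integers $n\in(X,2X]$, and for all but $O(X^{1-\gamma})$ primes $n\in(X,2X]$, where $\gamma=\gamma(\kappa)>0$. If $\alpha\leq A$, then also $M_h(n;\alpha,\eta)\leq X^\kappa$ for all but $O(X^{1-\kappa})$ integers $n\in(X,2X]$.
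\end{thm}

We know of no earlier lower bound of this strength which is valid for almost all $n$. A mean square over $n$ does not give one, since its mass could come from a small set. We twist the sum by $c^{-2i\tau}$, take the mean square over $\tau$ for a \textit{fixed} $n$, and expand it by Kuznetsov's formula. The off-diagonal terms are then coefficients of Ramakrishnan's cusp forms on $GL_4$ \cite{Ram}, and the diagonal terms are governed by symmetric squares. Both are controlled by a large sieve of the type introduced by Duke and Kowalski \cite{DK}.

We do not know whether exceptional $n$ really occur. The proof uses the multiplicativity of Hecke eigenvalues, so it does not cover the partition function, whose weight is half-integral. It does apply unchanged to mock modular forms of negative even weight and level one with cuspidal shadow, since their coefficients are also given by (\ref{series}) (see \cite[Section 3]{JKK}).

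Throughout, $X$ is large, $d(n)$ is the divisor function, and $\sum^\flat$ is a sum over squarefree integers. The letter $\ve$ denotes an arbitrarily small positive number, not always the same. Implied constants may depend on $\ve$ and on all parameters that have been fixed.

\section{Bessel functions}

For real $t$ and $x>0$, the two kernels of Kuznetsov's formula are
\begin{align*}
B_t^+(x)&=\frac{\pi i}{2\sinh\pi t}\big(J_{2it}(x)-J_{-2it}(x)\big)=2\int_0^\infty\cos(x\cosh v)\cos(2tv)\,dv,\\
B_t^-(x)&=2\cosh(\pi t)K_{2it}(x)=2\int_0^\infty\cos(x\sinh v)\cos(2tv)\,dv.
\end{align*}
The second derivative of $x\cosh v\pm2tv$ and the third derivative of $x\sinh v\pm2tv$ are at least $x$. Hence van der Corput's lemma gives, uniformly in $t$,
\begin{equation}\label{crude}
B_t^\pm(x)\ll 1+x^{-1}.
\end{equation}
If $t\geq\max(1,x^2)$, then the power series and Stirling's formula give
\begin{equation}\label{asym}
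B_t^\pm(x)=b^\pm(t)x^{-2it}+\overline{b^\pm(t)}x^{2it}+O(x^2t^{-3/2}),\qquad|b^\pm(t)|\asymp t^{-1/2},
\end{equation}
where $b^+(t)=-\pi i\,2^{2it}/(2\sinh(\pi t)\G(1-2it))$ and $b^-(t)=2^{2it}\cosh(\pi t)\G(2it)$. Let $\theta=x\frac{d}{dx}$. The operators $\mathcal L^\pm=-\theta^2\mp x^2$ are symmetric with respect to $dx/x$, and Bessel's equation reads
\begin{equation}\label{ode}
\mathcal L^\pm B_t^\pm=4t^2B_t^\pm,\qquad\mathcal L^+J_\ell=-\ell^2J_\ell.
\end{equation}
From now on the sign is that of $h$ and is omitted. We write
$$\check\vp(t)=\int_0^\infty B_t(x)\vp(x)\frac{dx}x,\qquad\dot\vp(\ell)=\int_0^\infty J_\ell(x)\vp(x)\frac{dx}x.$$

Fix $h,\eta,A$ as in Theorem \ref{kloos}, a number $\delta>0$, and a non-zero smooth function $w\geq0$ with compact support in $(1,1+\eta)$. We set
\begin{equation}\label{test}
T=X^\delta,\qquad Y=\frac{4\pi\sqrt{|h|}}{(1+\eta)\alpha},\qquad\vp_\tau(x)=w(x/Y)x^{2i\tau}\quad(T\leq\tau\leq2T).
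\end{equation}
Thus $X^{-A}\ll Y\ll(\log X)^A$, and $\vp_\tau(4\pi\sqrt{|h|n}/c)$ vanishes unless $\alpha\sqrt n<c<(1+\eta)\alpha\sqrt n$.

\begin{lem}\label{transform}
Let $T\leq\tau\leq2T$ and $t\geq0$.

(1) If $T/2\leq t\leq3T$, then $\check\vp_\tau(t)\ll T^{-1/2}(1+|t-\tau|)^{-2}$.

(2) If $|t-\tau|\leq1/2$, then $|\check\vp_\tau(t)|\gg T^{-1/2}$.

(3) If $t\notin[T/2,3T]$, then $\check\vp_\tau(t)\ll X^{-10}(1+t)^{-10}$. Also $\dot\vp_\tau(\ell)\ll X^{-10}\ell^{-10}$ for all integers $\ell\geq1$.
\end{lem}

\begin{proof}
For a smooth function $g$ we have
$$(\mathcal L^\pm-4\tau^2)(gx^{2i\tau})=(-\theta^2g-4i\tau\theta g\mp x^2g)x^{2i\tau}.$$
Since $x^2\ll T$ on the support of $\vp_\tau$, it follows that $(\mathcal L^\pm-4\tau^2)^r\vp_\tau\ll_rT^r$ for each $r\geq0$. Integrating by parts and using (\ref{ode}) and $|J_\ell|\leq1$, we obtain
$$\check\vp_\tau(t)\ll_r(1+|t-\tau|)^{-r}\max_{Y\leq x\leq2Y}|B_t(x)|,\qquad\dot\vp_\tau(\ell)\ll_r(T+\ell)^{-r}.$$
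Now (1) follows from (\ref{asym}). In the range of (3) we have $|t-\tau|\geq(T+t)/4$, so (3) follows from (\ref{crude}) on taking $r$ large in terms of $A$ and $\delta$.

For (2) we insert (\ref{asym}). The first term contributes, in absolute value,
$$|b(t)|\,\Big|\int_1^2w(y)y^{2i(\tau-t)}\frac{dy}y\Big|\geq|b(t)|\cos(\log2)\int_1^2w(y)\frac{dy}y\gg T^{-1/2}.$$
The second contributes $O(T^{-3/2})$ after an integration by parts, and the error term contributes $O(Y^2T^{-3/2})$.
\end{proof}

\section{Hecke--Maass cusp forms}

Let $\{u_j\}$ be an orthonormal basis of Hecke--Maass cusp forms for $SL_2(\Z)$. Write $1/4+t_j^2$ ($t_j>0$) for the Laplace eigenvalue of $u_j$, $\rho_j(1)$ for its first Fourier coefficient, and $\lambda_j(n)$ for its Hecke eigenvalues, which are real. We put $\lambda_j(-n)=\pm\lambda_j(n)$ according to the parity of $u_j$, and $\omega_j=|\rho_j(1)|^2/\cosh\pi t_j$. The Hecke relations and the trivial bound give
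\begin{equation}\label{hecke}
\lambda_j(n)^2=\sum_{d\mid n}\lambda_j(d^2),\qquad|\lambda_j(n)|\leq d(n)\sqrt n\qquad(n\geq1).
\end{equation}
By \cite{Iw,HL} and Weyl's law,
\begin{equation}\label{weights}
t_j^{-\ve}\ll\omega_j\ll t_j^\ve,\qquad\#\{j:|t_j-t|\leq1\}\ll1+t\qquad(t\geq0).
\end{equation}

Kuznetsov's formula (\cite{Ku}, \cite[Chapter 2]{Mo}) states that for $n\geq1$ and $\vp\in C_c^\infty(0,\infty)$,
\begin{align}\label{kuz}
\sum_{c\geq1}\frac{S(h,n;c)}c\,\vp\Big(\frac{4\pi\sqrt{|h|n}}c\Big)={}&\sum_j\omega_j\lambda_j(h)\lambda_j(n)\check\vp(t_j)\\
&+\frac1\pi\int_{-\infty}^\infty\frac{d_t(|h|)d_t(n)}{|\zeta(1+2it)|^2}\check\vp(t)\,dt+\mathcal H,\nonumber
\end{align}
where $d_t(n)=\sum_{ab=n}(a/b)^{it}$. The contribution $\mathcal H$ of the holomorphic cusp forms is zero if $h<0$. If $h>0$, then $\mathcal H\ll d(h)d(n)\sum_{\ell\geq1}\ell|\dot\vp(\ell)|$ by Deligne's bound. We also need the following form of Kuznetsov's mean value theorem (see \cite{LW}): for $a,b\geq1$ and $T\geq 2$,
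\begin{equation}\label{mean}
\sum_{t_j\leq T}\omega_j\lambda_j(a)\lambda_j(b)=\mathbf 1_{a=b}\frac{T^2}{\pi^2}+O\big(T^{1+\ve}(ab)^\ve+(ab)^{1/4+\ve}\big).
\end{equation}

When the index is much larger than $T$, (\ref{mean}) says nothing, and we average over the index instead. For a cuspidal automorphic representation $\Pi$, let $\lambda_\Pi(d)$ denote the Dirichlet coefficients of $L(s,\Pi)$. The next result is the dual form of the unconditional large sieve of \cite{TZ}, combined with the polynomial bound in \cite{BTZ} for the number of representations of bounded conductor.

\begin{prop}[Thorner--Zaman]\label{TZ}
For each $r\geq1$ there is a constant $C_r$ with the following property. Let $\Pi$ run over pairwise non-isomorphic cuspidal representations of $GL_r(\mathbb A_\Q)$ with trivial central character and analytic conductor at most $Q$. Then for $D\geq1$ and any complex numbers $\xi_\Pi$,
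$$\sum_{d\leq D}\Big|\sum_\Pi\xi_\Pi\lambda_\Pi(d)\Big|^2\ll_{r,\ve}(DQ)^\ve(D+Q^{C_r})\sum_\Pi|\xi_\Pi|^2.$$
\end{prop}

\begin{lem}\label{sieve}
There is an absolute constant $B\geq1$ such that for $T\geq2$ and $D\geq T^B$,
\begin{align}
\sumf_{d\leq D}\Big|\sum_j\xi_j\lambda_j(d^2)\Big|^2&\ll D^{1+\ve}\sum_j|\xi_j|^2,\label{gl3}\\
\sumf_{d\leq D}\Big|\sum_{i<j}\xi_{ij}\lambda_i(d)\lambda_j(d)\Big|^2&\ll D^{1+\ve}\sum_{i<j}|\xi_{ij}|^2.\label{gl4}
\end{align}
Here $\xi_j$ and $\xi_{ij}$ are arbitrary complex numbers and the indices satisfy $t_i,t_j\leq3T$.
\end{lem}

\begin{proof}
Let $\pi_j$ be the representation generated by $u_j$. If $\pi_i\cong\pi_j\otimes\chi$, then $\chi^2=1$ and $\chi$ is unramified at every prime, so that $\chi=1$ and $i=j$. Thus no $\pi_j$ is dihedral and no two are twists of each other. It follows that the representations $\sym\pi_j$ of $GL_3$ are cuspidal \cite{GJ}. They are pairwise non-isomorphic, because the adjoint lift determines a cuspidal representation of $GL_2$ up to twist \cite[Theorem 4.1.2]{Ram}.

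By \cite[Theorem M]{Ram}, the functorial product of two cuspidal representations of $GL_2$ is automorphic on $GL_4$, and it is cuspidal if they are neither dihedral nor twists of each other. So $\pi_i\boxtimes\pi_j$ is cuspidal for $i<j$. Let $s_j^{\pm1}$ be the Satake parameters of $\pi_j$ at a prime $p$. Those of $\pi_i\boxtimes\pi_j$ are the four numbers $s_i^{\pm1}s_j^{\pm1}$, and their products in pairs are
$$s_i^2,\ 1,\ s_i^{-2},\ s_j^2,\ 1,\ s_j^{-2}.$$
Hence $\pi_i\boxtimes\pi_j$ determines all Satake parameters of $\sym\pi_i\boxplus\sym\pi_j$. By the uniqueness of isobaric decompositions \cite{JS}, it determines the pair $\{i,j\}$.

All these representations have trivial central character and analytic conductor $O(T^4)$. For squarefree $d$, their coefficients are $\lambda_j(d^2)$ and $\lambda_i(d)\lambda_j(d)$, respectively. We may therefore apply Proposition \ref{TZ} with $r=3$ and $r=4$.
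\end{proof}

\section{Sums of Kloosterman sums}

The upper bound is a standard combination of the large sieve with the argument of Rademacher and Menshov.

\begin{lem}\label{upper}
For $C\geq1$, let $U_h(n;C)=\max_{x\leq C}\big|\sum_{c\leq x}S(h,n;c)/c\big|$. Then
$$\sum_{X<n\leq2X}U_h(n;C)^2\ll(X+C^2)(\log2C)^3.$$
\end{lem}

\begin{proof}
The reduced fractions $v/c$ with $c\leq C$ are $C^{-2}$-spaced modulo one. For an interval $I\subset[1,C]$, the dual large sieve inequality \cite[Chapter 7]{IK} thus gives
$$\sum_{X<n\leq2X}\Big|\sum_{c\in I}\frac{S(h,n;c)}c\Big|^2\ll(X+C^2)\sum_{c\in I}\frac1c.$$
Every initial segment of the integers up to $C$ is a disjoint union of $O(\log2C)$ intervals of the form $(2^ru,2^r(u+1)]$, and every $c$ lies in $O(\log2C)$ such intervals of length at most $C$. The lemma follows by Cauchy's inequality.
\end{proof}

For the lower bound we use (\ref{mean}) on the small prime factors of $n$ and Lemma \ref{sieve} on the large ones. With $B$ as in that lemma, we call $n$ \textit{$T$-split} if $n=ab$, where $a\leq T^{1/10}$ and $b$ is squarefree with all its prime factors greater than $T^B$. This factorization is unique, and $(a,b)=1$.

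\begin{prop}\label{lower}
Let $h,\eta,A,\alpha$ be as in Theorem \ref{kloos}. Fix $0<\delta\leq1/(2B)$ and put $T=X^\delta$. Then $M_h(n;\alpha,\eta)\geq T^{-2}$ for all but $O(XT^{-1/3})$ of the $T$-split integers $n\in(X,2X]$.
\end{prop}

\begin{proof}
In this proof $n=ab$ runs over the $T$-split integers in $(X,2X]$. As $\delta$ is fixed, any factor $X^\ve$ may be written as $T^\ve$. We apply (\ref{kuz}) to the function $\vp_\tau$ of (\ref{test}). By Lemma \ref{transform} and the bound $\zeta(1+2it)^{-1}\ll\log(|t|+2)$, the integral is $O(T^{-1/2+\ve})$. By Lemma \ref{transform}(3), (\ref{hecke}) and (\ref{weights}), the term $\mathcal H$ and the terms with $t_j\notin[T/2,3T]$ contribute $O(X^{-1})$. Hence
\begin{equation}\label{V}
\sum_{c\geq1}\frac{S(h,n;c)}c\,\vp_\tau\Big(\frac{4\pi\sqrt{|h|n}}c\Big)=V_\tau(n)+O(T^{-1/2+\ve}),
\end{equation}
where
$$V_\tau(n)=\sum_{T/2\leq t_j\leq3T}\beta_j\lambda_j(n)\check\vp_\tau(t_j),\qquad\beta_j=\omega_j\lambda_j(h)\ll T^\ve.$$
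For $t_i,t_j\in[T/2,3T]$, put $W_{ij}=\int_T^{2T}\check\vp_\tau(t_i)\overline{\check\vp_\tau(t_j)}\,d\tau$. Then $W_{jj}\geq0$, and parts (1) and (2) of Lemma \ref{transform} give
\begin{equation}\label{W}
W_{ij}\ll T^{-1}(1+|t_i-t_j|)^{-2},\qquad W_{jj}\gg T^{-1}\quad\text{if }T<t_j\leq2T.
\end{equation}
We have
\begin{equation}\label{square}
\int_T^{2T}|V_\tau(n)|^2d\tau=\mathcal D(n)+\mathcal E(n),
\end{equation}
where
$$\mathcal D(n)=\sum_j\beta_j^2W_{jj}\lambda_j(n)^2,\qquad\mathcal E(n)=2\sum_{i<j}\beta_i\beta_j\,\mathrm{Re}(W_{ij})\lambda_i(n)\lambda_j(n).$$

We first show that $\mathcal E(n)$ is usually small. By multiplicativity,
$$\mathcal E(ab)=\sum_{i<j}\xi_{ij}(a)\lambda_i(b)\lambda_j(b),\qquad\xi_{ij}(a)=2\beta_i\beta_j\,\mathrm{Re}(W_{ij})\lambda_i(a)\lambda_j(a).$$
From (\ref{weights}) and (\ref{W}) we get $\sum_{i,j}|W_{ij}|^2\ll T^{-2}\cdot T^3$, and from (\ref{hecke}) we get $\lambda_j(a)^2\ll T^{1/10+\ve}$. Thus $\sum_{i<j}|\xi_{ij}(a)|^2\ll T^{6/5+\ve}$. Since $2X/a\geq X^{1/2}\geq T^B$, we may apply (\ref{gl4}) to the sum over $b$ for each $a$. This yields
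$$\sum_n|\mathcal E(n)|^2\ll\sum_{a\leq T^{1/10}}\frac Xa\,T^{6/5+\ve}\ll XT^{6/5+\ve}.$$
Therefore, apart from $O(XT^{-2/5+\ve})$ values of $n$,
\begin{equation}\label{off}
|\mathcal E(n)|\leq T^{4/5}.
\end{equation}

Next we show that $\mathcal D(n)$ is usually large. All its terms are non-negative. So by (\ref{weights}), (\ref{W}) and (\ref{hecke}),
\begin{equation}\label{DG}
\mathcal D(n)\gg T^{-1-\ve}\sum_{T<t_j\leq2T}\omega_j\lambda_j(h)^2\lambda_j(n)^2=T^{-1-\ve}\sum_{d\mid b}G(a,d),
\end{equation}
where
$$G(a,d)=\sum_{T<t_j\leq2T}\omega_j\lambda_j(h)^2\lambda_j(a)^2\lambda_j(d^2).$$
For $d=1$, (\ref{hecke}) and (\ref{mean}) give
\begin{equation}\label{G1}
G(a,1)=\sum_{u\mid h}\sum_{v\mid a}\ \sum_{T<t_j\leq2T}\omega_j\lambda_j(u^2)\lambda_j(v^2)\geq\frac{3T^2}{\pi^2}-O(T^{1+\ve}).
\end{equation}
Any other divisor $d$ of $b$ is squarefree and greater than $T^B$. The squares of the numbers $\omega_j\lambda_j(h)^2\lambda_j(a)^2$ with $T<t_j\leq 2T$ have sum $O(T^{11/5+\ve})$. Hence (\ref{gl3}) and Cauchy's inequality give
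$$\sumf_{D<d\leq2D}|G(a,d)|\ll DT^{11/10+\ve}\qquad(T^B\leq D\leq2X).$$
A given pair $(a,d)$ arises from at most $2X/(ad)$ values of $n$. Summing over dyadic ranges of $d$, we find that
$$\sum_n\sum_{\substack{d\mid b\\ d>1}}|G(a,d)|\leq\sum_{a\leq T^{1/10}}\ \sumf_{T^B<d\leq2X}\frac{2X}{ad}|G(a,d)|\ll XT^{11/10+\ve}.$$
So the inner sum on the left is at most $T^{3/2}$ apart from $O(XT^{-2/5+\ve})$ values of $n$. For the other $n$, (\ref{DG}) and (\ref{G1}) imply
\begin{equation}\label{diag}
\mathcal D(n)\gg T^{1-\ve}.
\end{equation}

Suppose now that $n$ satisfies both (\ref{off}) and (\ref{diag}). By (\ref{square}) there is a $\tau\in[T,2T]$ with $|V_\tau(n)|\gg T^{-\ve}$, and so the left side of (\ref{V}) is $\gg T^{-\ve}$ in absolute value. On the other hand, $\vp_\tau$ has total variation $O(T)$, so partial summation bounds the same sum by $O(TM_h(n;\alpha,\eta))$. Thus $M_h(n;\alpha,\eta)\gg T^{-1-\ve}$, which is more than we claimed.
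\end{proof}

For a single $T$, only a small proportion of the integers are $T$-split. However, we may let $T$ depend on $n$, and a typical integer has long gaps between its prime factors, as Erd\H{o}s showed \cite{Er}. We need the following version of this fact.

\begin{lem}\label{split}
Let $\delta_0,\sigma>0$. There is a finite set $\Delta\subset(0,\delta_0]$ such that, for large $X$, all but at most $\sigma X$ integers $n\in(X,2X]$ are $X^\delta$-split for some $\delta\in\Delta$.
\end{lem}

\begin{proof}
Let $L$ be large and $\delta_1\in(0,\delta_0]$ be small. Put
$$\rho=\frac1{10BL},\qquad R=\lfloor L^{3/2}\rfloor,\qquad\delta_i=\rho^{i-1}\delta_1,\qquad y_i=X^{B\delta_i}.$$
Let $a_i(n)$ be the largest divisor of $n$ composed of primes $p\leq y_{i+1}$, and note that $y_{i+1}^L=X^{\delta_i/10}$. Then $n$ is $X^{\delta_i}$-split for some $i\leq R$ unless one of the following holds:

(i) $p^2\mid n$ for some prime $p>y_R$;

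(ii) $a_i(n)>y_{i+1}^L$ for some $i\leq R$;

(iii) $n$ has a prime factor in each of the disjoint intervals $(y_{i+1},y_i]$, $1\leq i\leq R$.

Case (i) occurs for $o(X)$ integers. For case (ii), we have
$$\sum_{n\leq2X}(\log a_i(n))^2\leq2X\sum_{p,p'\leq y_{i+1}}\ \sum_{u,v\geq1}\frac{\log p\,\log p'}{\mathrm{lcm}(p^u,p'^{\,v})}\ll X(\log y_{i+1})^2$$
with an absolute implied constant. So (ii) occurs for $O(XR/L^2)=O(XL^{-1/2})$ integers.

For case (iii), let $J\subset\{1,\dots,R\}$ and $s=1/(2B\delta_1)$. We apply the fundamental lemma of the sieve \cite[Chapter 6]{IK} with level $X^{1/2}=y_1^s$, together with Mertens' theorem. The number of $n\in(X,2X]$ with no prime factor in any of the intervals indexed by $J$ is then $X(\rho^{|J|}+O(e^{-s})+o(1))$, with an absolute implied constant. By inclusion and exclusion, (iii) occurs for
$$X\big((1-\rho)^R+O(2^Re^{-s})+o(1)\big)$$
integers. Since $(1-\rho)^R\to0$ as $L\to\infty$, it suffices to choose first $L$ and then $\delta_1$, and to take $\Delta=\{\delta_1,\dots,\delta_R\}$.
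\end{proof}

\begin{proof}[Proof of Theorem \ref{kloos}]
Let $\delta_0=\min(\kappa/2,1/(2B))$ and $\sigma>0$, and take $\Delta$ from Lemma \ref{split}. We apply Proposition \ref{lower} to each $\delta\in\Delta$. Since $X^{-2\delta}\geq X^{-\kappa}$, the lower bound fails for at most $\sigma X+o(X)$ integers, and $\sigma$ is arbitrary. Every prime in $(X,2X]$ is $X^{\delta_0}$-split, so the assertion on primes holds with $\gamma=\delta_0/3$. Finally, if $\alpha\leq A$, then $M_h(n;\alpha,\eta)\leq2U_h(n;3A\sqrt X)$, and the upper bound follows from Lemma \ref{upper}.
\end{proof}

\section{The Petersson--Rademacher series}

We return to the form $f$ and write $\Lambda(n)=8\pi\sqrt{mn}/(\nu\log n)$. Recall that $\nu\geq1$, that $I_\nu$ is positive and increasing on $(0,\infty)$, and that $I_\nu(x)\leq e^x$. Moreover $I_\nu(x)\ll x^\nu$ for bounded $x$, while both $I_\nu(x)$ and $I_\nu'(x)$ are asymptotic to $e^x/\sqrt{2\pi x}$ as $x\to\infty$.

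Fix $0<\eta<1$ and put
$$\kappa=\min\Big(\frac{\eta^2}8,\frac1{16m}\Big),\qquad\alpha=(1-\eta)\frac{8\pi\sqrt m}{\nu\log X}.$$

\begin{prop}\label{terms}
Let $X$ be large, and suppose that $n\in(X,2X]$ satisfies
\begin{equation}\label{good}
U_{-\mu}(n;\sqrt X)\leq X^\kappa\quad(1\leq\mu\leq m),\qquad M_{-m}(n;\alpha,\eta)\geq X^{-\kappa}.
\end{equation}
Then $(1-\eta)\Lambda(n)<N_f(n)\leq(1+\eta)\Lambda(n)+1$.
\end{prop}

\begin{proof}
By Weil's bound $S(-\mu,n;c)\ll d(c)\sqrt c$, we have
$$\sum_{c>\sqrt X}|r_c(n)|\ll\sum_{c>\sqrt X}d(c)c^{-\nu-1/2}\ll X^{-1/4}\log X.$$
If $N\geq(1+\eta)\Lambda(n)$, then partial summation and the first condition in (\ref{good}) give
$$\sum_{N<c\leq\sqrt X}r_c(n)\ll X^\kappa n^{-\nu/2}\exp\Big(\frac{4\pi\sqrt{mn}}N\Big)\leq X^\kappa n^{-\frac{\nu\eta}{2(1+\eta)}}\leq X^{\kappa-\eta/4}.$$
Both bounds tend to zero, which proves the upper bound for $N_f(n)$.

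Assume now that $N_f(n)\leq(1-\eta)\Lambda(n)$. Then $N_f(n)\leq\alpha\sqrt n$, and hence
\begin{equation}\label{small}
\Big|\sum_{\alpha\sqrt n<c\leq x}r_c(n)\Big|<1\qquad\text{for all }x.
\end{equation}
For $\alpha\sqrt n<c\leq(1+\eta)\alpha\sqrt n$ we have $c\leq\sqrt X$, and $x_c=4\pi\sqrt{mn}/c$ lies in $[Y,2Y]$, where
$$Y=\frac{\nu\log X}{2(1-\eta^2)}\geq\frac\nu2(1+\eta^2)\log X.$$
Solving (\ref{series}) for the term $\mu=m$, we obtain
\begin{equation}\label{solve}
\frac{S(-m,n;c)}c=C_0\frac{n^{\nu/2}}{I_\nu(x_c)}r_c(n)+\sum_{\mu=1}^{m-1}C_\mu g_\mu(x_c)\frac{S(-\mu,n;c)}c,
\end{equation}
where $g_\mu(x)=I_\nu(x\sqrt{\mu/m})/I_\nu(x)$ and the constants $C_0,\dots,C_{m-1}$ depend only on $f$.

The weight $n^{\nu/2}/I_\nu(x_c)$ is monotonic in $c$ and is $O(X^{-\eta^2/2}\log X)$. Since $\sqrt{\mu/m}\leq1-1/(2m)$, both $g_\mu$ and $g_\mu'$ are $O(e^{-Y/(2m)})=O(X^{-1/(4m)})$ on $[Y,2Y]$. We sum (\ref{solve}) by parts, using (\ref{small}) for the first term and (\ref{good}) for the others. This gives
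$$M_{-m}(n;\alpha,\eta)\ll\big(X^{-\eta^2/2}+X^{\kappa-1/(4m)}\big)\log X\ll X^{-3\kappa}\log X,$$
which contradicts the second condition in (\ref{good}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{upper}, the first condition in (\ref{good}) fails for $O(X^{1-\kappa})$ integers in $(X,2X]$. By Theorem \ref{kloos} with $h=-m$ and $A=2$, the second fails for $o(X)$ integers and for $o(X/\log X)$ primes. Hence Proposition \ref{terms} shows that, for each fixed $\eta$, the inequality $|N_f(n)/\Lambda(n)-1|\leq2\eta$ holds for almost all integers and for almost all primes. Letting $\eta$ tend to zero sufficiently slowly with $n$, we obtain the theorem.
\end{proof}

\end{document}
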